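\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\NT}{NT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Vect}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}
\renewcommand{\setminus}{\smallsetminus}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calL{\mathcal{L}}
\def\calP{\mathcal{P}}
\def\calV{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Spaces of matrices with many zero eigenvalues\\ over an arbitrary field}
\author{Claude}
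\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field and $\mu=(\mu_1\geq\cdots\geq\mu_s)$ be a partition of an integer $m\leq n$.
We prove that if every matrix $M$ of a linear subspace $\calV$ of $\Mat_n(\K)$ satisfies
$\dim\Ker M^p\geq\mu_1+\cdots+\mu_p$ for all $p\leq s$, then
$\dim\calV\leq n(n-m)+\sum_{i<j}\mu_i\mu_j$.
In particular, Atkinson's bound for spaces of matrices with several zero eigenvalues and Gerstenhaber's bound for
nilpotent spaces of bounded Jordan type, which were known for large fields, hold over every field.

We also determine the spaces that attain the bound: over every field in Atkinson's case, and over every field
with more than two elements for an arbitrary $\mu$. The latter restriction cannot be dropped.
\end{abstract}

\noindent\emph{AMS MSC:} 15A30, 15A18, 05C50

\vskip 2mm
\noindent\emph{Keywords:} linear subspace, Jordan form, dimension, finite fields, adapted vectors, directed graphs

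\tableofcontents

\section{Introduction and main results}

\subsection{Main issues}

Throughout, $\K$ is a field, $\Mat_n(\K)$ is the algebra of $n\times n$ matrices over $\K$, and $\NT_n(\K)$ is
its subspace of strictly upper-triangular matrices. Two linear subspaces of $\Mat_n(\K)$ are \textbf{similar} when they
are conjugate under $\GL_n(\K)$. Eigenvalues are always taken in an algebraic closure of $\K$ and
\emph{counted with multiplicities}.

The study of large spaces of matrices begins with the following two results. Each was first proved under
a restriction on the field or on the rank, and is now known in full generality.

\begin{theo}[Dieudonn\'e \cite{Dieudonne}, Flanders \cite{Flanders}, Meshulam \cite{Meshulam}]\label{DFM}
If all the matrices of a linear subspace $\calV$ of $\Mat_n(\K)$ have rank at most $k$, where $k\leq n$, then $\dim\calV\leq nk$.
If equality holds, then either $\calV$ or $\calV^T$ is the space of all matrices with range in some fixed
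$k$-dimensional subspace of $\K^n$.
\end{theo}

\begin{theo}[Gerstenhaber \cite{GerI}, Serezhkin \cite{Serezhkin}; see also \cite{dSPskew}]\label{GS}
If all the matrices of a linear subspace $\calV$ of $\Mat_n(\K)$ are nilpotent, then $\dim\calV\leq\binom n2$.
If equality holds, then $\calV$ is similar to $\NT_n(\K)$.
\end{theo}

Two classical generalizations have kept their assumption on the field. The first one, from 1980,
interpolates between singular spaces and nilpotent spaces. The second one, from 1962, takes Jordan forms into account.

\begin{theo}[Atkinson \cite{Atkinson}]\label{Atk}
Assume that $\#\K$ is large enough with respect to $n$. If every matrix of a linear subspace $\calV$ of $\Mat_n(\K)$ has at least $m$
zero eigenvalues, then $\dim\calV\leq n(n-m)+\binom m2$.
\end{theo}

\begin{theo}[Gerstenhaber \cite{GerIV}]\label{GerJordan}
Assume that $\#\K$ is large enough with respect to $n$. Let $\calV$ be a linear subspace of nilpotent matrices of $\Mat_n(\K)$
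whose Jordan partitions are all dominated by a partition $\lambda$ of $n$, and let $\mu$ be the conjugate of $\lambda$.
Then $\dim\calV\leq\frac12\bigl(n^2-\sum_i\mu_i^2\bigr)$.
\end{theo}

Brualdi and Chavey \cite{BC} gave another proof of Theorem \ref{GerJordan}, and MacDonald, MacDougall and Sweet \cite{MMS}
found the optimal bound in terms of the rank and the nilindex when $\#\K>n$; see \cite{CR} for a recent account.
In characteristic $0$, Panyushev and Yakimova \cite{PY} extended Theorem \ref{GerJordan} to semisimple Lie algebras, and described
the spaces that attain the bound and are stable under a Borel subgroup.
As for Theorem \ref{Atk}, Wigderson \cite{Wigderson} has recently pointed out that no proof is known that works over all fields.

The trouble with small fields is that the hypotheses do not survive an extension of scalars. For instance,
the diagonal matrices with entries $x,y,x+y$ are all singular over $\F_2$, but not over $\F_4$.

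In this article, we remove the cardinality assumption from both theorems, and we study the case of equality.
The following notion allows us to treat all these problems together.

\begin{Def}
Let $\mu=(\mu_1\geq\cdots\geq\mu_s)$ be a partition of an integer $m\leq n$.
A \textbf{$\mu$-space} is a linear subspace of $\Mat_n(\K)$ in which every matrix $M$ satisfies
\begin{equation}\label{mucond}
\dim\Ker M^p\geq\mu_1+\cdots+\mu_p\qquad\text{for all $p\in\{1,\dots,s\}$.}
\end{equation}
We set
$$N(\mu):=n(n-m)+\sum_{i<j}\mu_i\mu_j.$$
\end{Def}

Theorem \ref{DFM} deals with $\mu=(m)$, Theorem \ref{Atk} with $\mu=(1,\dots,1)$, and Theorem \ref{GerJordan} with $m=n$.
In each case the bound is $N(\mu)$.

\subsection{Additional notation}

We write $[n]:=\{1,\dots,n\}$, we denote by $(e_1,\dots,e_n)$ the canonical basis of $\K^n$ and by $E_{p,q}$ the matrix units.
A \textbf{digraph} on $[n]$ is a subset $\Gamma$ of $[n]^2$. Its elements $(p,q)$ are its arcs, with tail $p$ and head $q$; loops are allowed.
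We set
$$\calE_\Gamma:=\Vect\{E_{p,q}\mid(p,q)\in\Gamma\}.$$

\begin{Def}
Split $[n]$ into consecutive non-empty intervals $B_1,\dots,B_r$, called blocks. Declare at most one of them to be
\textbf{full}, and call it $Z$ (with $Z=\emptyset$ if there is none). The other ones are the \textbf{zero blocks}.
Let $\Gamma$ consist of $Z^2$ and of all the arcs that go from a block to a later block.
We say that $\Gamma$ and $\calE_\Gamma$ are \textbf{standard}. Their \textbf{type} is the partition formed by the sizes of the zero blocks.
\end{Def}

Thus, a standard space consists of all the block upper-triangular matrices whose diagonal blocks are zero, except the one indexed by $Z$.
If it has type $\mu$, then it has dimension $N(\mu)$ and it is a $\mu$-space (see Corollary \ref{graphcor}).

\subsection{Upper bounds on the dimension}

Here is our first main result.

\begin{theo}\label{ineq}
Let $\K$ be an arbitrary field. Every $\mu$-space $\calV$ of $\Mat_n(\K)$ satisfies
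$$\dim\calV\leq N(\mu).$$
\end{theo}

\begin{cor}
Theorems \ref{Atk} and \ref{GerJordan} hold over every field.
\end{cor}

The bound of \cite{MMS} for nilpotent matrices with rank at most $\rho$ and nilindex at most $p$
(where $p\geq2$ and $p\rho\leq(p-1)n$) therefore also holds over every field: take $\mu_1=n-\rho$, and split $\rho$
as evenly as possible into $p-1$ parts.

The method also applies to matrices with a prescribed support.

\begin{theo}\label{support}
Let $G$ be a digraph on $[n]$, and $\mu$ be a partition of $m\leq n$. Assume that $G$ has no loop or that $\#\K>n-m$.
Then, among the $\mu$-spaces included in $\calE_G$, the greatest dimension is attained by a space $\calE_\Gamma$ with $\Gamma\subset G$.
\end{theo}

For $m=n$ there is no restriction on $G$ or on $\K$. Li, Qiao, A.~Wigderson, Y.~Wigderson and Zhang \cite{LQWWZ} obtained this conclusion, over all fields,
for the conditions of Theorems \ref{DFM} and \ref{GS}. We do not know whether our assumption is needed in general.

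\subsection{Spaces of maximal dimension}

Our second main result describes the case of equality.

\begin{theo}\label{equality}
Let $\calV$ be a $\mu$-space of $\Mat_n(\K)$ with dimension $N(\mu)$.
Assume that $\#\K>2$ or that all the parts of $\mu$ equal $1$. Then $\calV$ is similar to a standard space of type $\mu$.
\end{theo}

This completes the solution of Atkinson's problem over an arbitrary field: a space of matrices with at most $k$ non-zero eigenvalues, where $k\leq n$,
has dimension at most $\binom n2+\binom{k+1}2$, and in the case of equality it is similar, for some $p$, to
$$\begin{bmatrix}\NT_p(\K)&*&*\\0&\Mat_k(\K)&*\\0&0&\NT_{n-k-p}(\K)\end{bmatrix}.$$

For a general partition, the conclusion of Theorem \ref{equality} fails over $\F_2$. Let $n\geq4$, let $\mu$ be the partition $(2,1,\dots,1)$ of $n$, and set
$$\calV:=\{M\in\NT_n(\F_2):\;M_{1,2}+M_{2,3}+M_{3,4}=0\}.$$
Every $M\in\calV$ has a zero on its superdiagonal, and hence at least two Jordan cells. So $\calV$ is a $\mu$-space with dimension $\binom n2-1=N(\mu)$.
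Some product of $n-1$ matrices of $\calV$ is non-zero, which is impossible in a standard space of type $\mu$.
We do not classify such exceptional spaces.

\subsection{Strategy, and structure of the article}

Our starting point is the method of de Seguins Pazzis \cite{dSPfew} for spaces of matrices with few distinct eigenvalues
(see also \cite{dSPskew}). One analyzes $\calV$ through a vector $x$, the space $\calV x$, the rank $1$ matrices with range $\K x$, and the space induced on $\K^n/\K x$.
One chooses $x$ so that these rank $1$ matrices are absent, and one recovers $\calV$ by induction, by changes of basis and by varying $x$.

Over a small field, the Jordan forms in the induced space are hard to control.
We therefore replace condition \eqref{mucond} with a weaker one, which retains only some coefficients of its defining equations
and which does pass to the induced space. It also passes to spaces of leading terms, which
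turns Theorem \ref{ineq} into an extremal problem on digraphs.
Leading entries were used in related questions by Meshulam \cite{Meshulam} and in \cite{BC,LQWWZ}, and degenerations over algebraically closed
fields in \cite{DKK,PY}. The link between disjoint paths and Jordan forms is due to Gansner \cite{Gansner} and Saks.

Section \ref{basic} sets up the weaker condition, and Section \ref{bounds} proves Theorems \ref{ineq} and \ref{support}.
In Section \ref{adapted}, we find a suitable vector $x$ in the case of equality.
The induction for Theorem \ref{equality} starts in Section \ref{eqI}. It is completed in Section \ref{eqII} for $\#\K>2$, and in Section \ref{eqIII}
for $\F_2$. Theorems \ref{DFM} and \ref{GS} are used only in that last section.

\section{Some basic lemmas}\label{basic}

\subsection{The minors of the characteristic matrix}

Let $I$ and $J$ be subsets of $[n]$ with the same cardinality $j$. We denote by $\Delta_{I,J}(M)\in\K[t]$ the minor of $tI_n+M$
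obtained by \emph{deleting} the rows in $I$ and the columns in $J$, and by $\Delta^v_{I,J}(M)$ its coefficient on $t^v$.
The latter is a homogeneous polynomial of degree $n-j-v$ in the entries of $M$.
We denote by $c_p(M)$ the sum of the principal $p\times p$ minors of $M$, with $c_0=1$. Finally, we set
$$d_j(\mu):=\sum_i\max(\mu_i-j,0).$$

\begin{lemma}\label{minors}
A matrix $M$ satisfies \eqref{mucond} if and only if $t^{d_j(\mu)}$ divides $\Delta_{I,J}(M)$ whenever $\#I=\#J=j$.
\end{lemma}

\begin{proof}
Set $\nu_i:=\dim\Ker M^i-\dim\Ker M^{i-1}$. By the theory of invariant factors, the least $t$-adic valuation of the minors $\Delta_{I,J}(M)$ with $\#I=j$
is the total size of the Jordan cells for the eigenvalue $0$ once the $j$ largest ones are discarded, that is $d_j(\nu)$.
The conclusion follows from the identities
$$d_j(\nu)=\max_{p\geq0}\,(\nu_1+\cdots+\nu_p-pj)\quad\text{and}\quad\nu_1+\cdots+\nu_p=\min_{j\geq0}\,(d_j(\nu)+pj),$$
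which hold for every partition.
\end{proof}

As $\sum_{j\geq1}d_j(\mu)=\sum_i\binom{\mu_i}2$, we have, with $k:=n-m$,
\begin{equation}\label{Nformula}
N(\mu)=\binom n2+\binom{k+1}2-\sum_{j\geq1}d_j(\mu).
\end{equation}

\subsection{Negligible polynomials}

A monomial is called \textbf{reduced} when all its exponents are less than $\#\K$. The next lemma is classical (compare with \cite{Alon}).

\begin{lemma}\label{reduced}
Let $Q\in\K[x_1,\dots,x_p]$ vanish on $\K^p$ and have degree at most $d$. Then no reduced monomial of degree $d$ occurs in $Q$.
In particular, $Q=0$ if all its monomials are reduced.
\end{lemma}

\begin{proof}
This is clear if $\K$ is infinite. Otherwise, reducing $Q$ modulo the polynomials $x_i^{\#\K}-x_i$ gives $0$. This process
fixes the reduced monomials and lowers the degree of the other ones.
\end{proof}

\begin{Def}
Let $\calV$ be a linear subspace of $\Mat_n(\K)$. A homogeneous polynomial $P$ on $\Mat_n(\K)$ is \textbf{negligible on $\calV$} when, for every finite list
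$M_1,\dots,M_p$ in $\calV$, no reduced monomial occurs in $P(x_1M_1+\cdots+x_pM_p)$.

For $0\leq j\leq n$, we denote by $d_j(\calV)$ the least $v$ such that some $\Delta^v_{I,J}$ with $\#I=\#J=j$ is not negligible on $\calV$.
We set $\sigma(\calV):=\sum_{j=1}^nd_j(\calV)$, and we denote by $k(\calV)$ the greatest number of non-zero eigenvalues of a matrix of $\calV$.
\end{Def}

Note that $d_j(\calV)\leq n-j$, as the constant $1$ is not negligible. All these integers are unchanged by transposition and, owing to the Cauchy--Binet formula,
by similarity.

By Lemma \ref{reduced}, a homogeneous polynomial that vanishes on $\calV$ is negligible on it. The converse holds in degree less than $\#\K$.
Hence $d_0(\calV)\geq n-k(\calV)$, and every $\mu$-space satisfies
\begin{equation}\label{muinv}
k(\calV)\leq n-m\quad\text{and}\quad d_j(\calV)\geq d_j(\mu)\ \text{ for all $j$.}
\end{equation}

\subsection{Leading parts}

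Given $w\in\mathbb{Z}^n$, assign the weight $w_q-w_p$ to the position $(p,q)$. The \textbf{leading part} of a non-zero matrix is its
non-zero homogeneous component of greatest weight. We denote by $\ini_w\calV$ the span of the leading parts of the non-zero matrices of $\calV$.
It is the graded space attached to a filtration of $\calV$. Hence it has the dimension of $\calV$, and each of its non-zero homogeneous
elements is the leading part of a matrix of $\calV$.

\begin{lemma}\label{leading}
One has $d_j(\ini_w\calV)\geq d_j(\calV)$ for all $j$. Moreover, a matrix of weight $0$ in $\ini_w\calV$ has at most $k(\calV)$ non-zero eigenvalues.
\end{lemma}

\begin{proof}
Assume that $P=\Delta^v_{I,J}$ is negligible on $\calV$. All its monomials have the same weight $h:=\sum_{i\in I}w_i-\sum_{i\in J}w_i$.
Let $M_1,\dots,M_p\in\calV$ have leading parts $L_1,\dots,L_p$, of weights $h_1,\dots,h_p$.
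The coefficient of $x^\beta$ in $P(\sum x_iL_i)$ is zero if $\sum\beta_ih_i\neq h$, and otherwise it equals the coefficient of $x^\beta$ in $P(\sum x_iM_i)$.
Hence it is zero whenever $x^\beta$ is reduced.

For an arbitrary list in $\ini_w\calV$, give a separate variable to each homogeneous component, and then identify variables.
As a non-reduced monomial remains so under this identification, $P$ is negligible on $\ini_w\calV$.

Finally, if the leading part of $M$ has weight $0$, then up to a permutation of the indices $M$ is block triangular and its leading part is its block diagonal.
\end{proof}

\subsection{Systems of paths and cycles}

\begin{Def}
A \textbf{$j$-system} $S$ on $[n]$ consists of a set of vertices, said to be \textbf{covered}, and of a set of arcs between them, with pairwise distinct tails and
pairwise distinct heads, such that there are exactly $j$ more covered vertices than arcs. In other words, $S$ is a disjoint union of $j$ paths, possibly reduced to one vertex,
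and of cycles, possibly loops.

For a digraph $\Gamma$ on $[n]$ and $0\leq j\leq n$, we denote by $u_j(\Gamma)$ the least number of uncovered vertices for a $j$-system with arcs in $\Gamma$.
The systems that attain it are called \textbf{optimal}.
\end{Def}

Let $S$ be a $j$-system, $U$ be its set of uncovered vertices, and $I$ and $J$ be the sets of last and first vertices of its paths, respectively.
Given a set $X$ of arcs of $S$, denote by $\Delta_{S,X}(M)$ the minor of $tI_n+M$ whose rows are indexed by $U$ and the tails of $X$, and whose columns
are indexed by $U$ and the heads of $X$. By multilinearity of the determinant,
\begin{equation}\label{deriv}
\pm\Delta_{S,X}(M)\ \text{ is the coefficient of }\prod_{\epsilon\in S\setminus X}x_\epsilon\ \text{ in }\
\Delta_{I,J}\Bigl(M+\sum_{\epsilon\in S\setminus X}x_\epsilon E_\epsilon\Bigr).
\end{equation}

\begin{lemma}[System lemma]\label{system}
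With this notation, assume that $\#U<d_j(\calV)$ and that $E_\epsilon\in\calV$ for every arc $\epsilon\in S\setminus X$.
Then $X\neq\emptyset$. Moreover, the coefficient $P$ of $t^{\#U}$ in $\Delta_{S,X}$ vanishes on $\calV$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\#X<\#\K$;
\item $j=0$ and $S$ covers more than $k(\calV)$ vertices.
\end{enumerate}
In particular, if $X=\{(p,q)\}$ with $p\neq q$, then $M_{p,q}=0$ for all $M\in\calV$.
\end{lemma}

\begin{proof}
By \eqref{deriv}, $P$ is negligible on $\calV$. It has degree $\#X$, it equals $1$ if $X=\emptyset$, and it equals $\pm M_{p,q}$ in the last situation.
In case (b), $\Delta^{\#U}_{\emptyset,\emptyset}$ vanishes on $\calV$, and the polynomial in \eqref{deriv} has degree at most $1$ in each $x_\epsilon$, so Lemma \ref{reduced} applies.
\end{proof}

\begin{cor}\label{graphcor}
For every digraph $\Gamma$, one has $d_j(\calE_\Gamma)=u_j(\Gamma)$, and $\calE_\Gamma$ is a $\mu$-space if and only if $u_j(\Gamma)\geq d_j(\mu)$ for all $j$.
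If $\Gamma$ is standard of type $\mu$, then $u_j(\Gamma)=d_j(\mu)$ for all $j$.
\end{cor}

\begin{proof}
For $M\in\calE_\Gamma$, a non-zero term of degree $v$ in $t$ in the expansion of $\Delta_{I,J}(M)$ comes from a $j$-system of $\Gamma$ with $v$ uncovered vertices.
Hence $t^{u_j(\Gamma)}$ divides $\Delta_{I,J}(M)$. With Lemmas \ref{minors} and \ref{system} and with \eqref{muinv}, this gives the first two statements.

If $\Gamma$ is standard, its cycles lie in $Z$ and a path meets each zero block at most once, so $u_j(\Gamma)\geq d_j(\mu)$.
Conversely, choose $\min(j,\#B)$ vertices in each zero block $B$, label them $1,2,\dots$, join the vertices with the same label by a path, and cover $Z$ by loops.
If this yields fewer than $j$ paths, all the vertices are covered and we delete some arcs.
\end{proof}

\begin{Rem}\label{onesystem}
In a standard digraph, any path that meets all the zero blocks, together with the loops at the other vertices of $Z$, is an optimal $1$-system.
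\end{Rem}

\section{Upper bounds for the dimension}\label{bounds}

\subsection{An inequality for digraphs}

\begin{lemma}\label{turan}
Let $H$ be a digraph on $n$ vertices with no loop, and $Z$ be the set covered by an optimal $0$-system of $H$. Then
$$\#H\leq\#(H\cap Z^2)+\binom n2-\binom{\#Z}2-\sum_{j=1}^nu_j(H).$$
\end{lemma}

\begin{proof}
We use induction on $n-\#Z$. If $\#Z=n$, deleting $j$ arcs from the system shows that $u_j(H)=0$ for all $j$, and there is nothing to prove.
Otherwise, choose a vertex $x\notin Z$. Denote by $H'$ the digraph induced on the other vertices, and by $\delta$ the number of arcs of $H$ that enter or leave $x$.

Let $0\leq j\leq n-1$ and let $S$ be an optimal $j$-system of $H'$. We can enlarge $S$ to a $j$-system that also covers $x$ if $H$ contains one of the following:
\begin{itemize}
\item an arc from $x$ to the first vertex of a path of $S$, or to $x$ from the last vertex of such a path;
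\item both $(p,x)$ and $(x,q)$, where $(p,q)$ is an arc of $S$;
\item both $(p,x)$ and $(x,p)$, where $p$ is a vertex of $H'$ that $S$ does not cover.
\end{itemize}
This list partitions the $2(n-1)$ possible arcs at $x$ into $2j$ single arcs and $n-1-j$ pairs.
Hence $u_j(H)\leq u_j(H')$ whenever $j>n-1-\delta$. In any case $u_j(H)\leq u_j(H')+1$.

As $x\notin Z$, we have $u_0(H)=u_0(H')+1$, and therefore $\delta\leq n-1$. Since $u_n(H)=0$, we obtain
$$\delta+\sum_{j=1}^nu_j(H)\leq(n-1)+\sum_{j=1}^{n-1}u_j(H'),$$
and we conclude by applying the induction hypothesis to $H'$ and $Z$.
\end{proof}

\subsection{Proof of Theorem \ref{ineq}}\label{proofineq}

By \eqref{Nformula} and \eqref{muinv}, it suffices to prove the following statement.

\begin{theo}\label{general}
Every linear subspace $\calV$ of $\Mat_n(\K)$ satisfies
$$\dim\calV\leq\binom n2+\binom{k(\calV)+1}2-\sigma(\calV).$$
\end{theo}

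\begin{proof}
Set $k:=k(\calV)$. Choose $w$ \textbf{generic}, meaning that the weights of the off-diagonal positions are pairwise distinct. Then
$$\ini_w\calV=\calE_H\oplus\calD,$$
where $H$ is a digraph with no loop and $\calD$ is a space of diagonal matrices.
Let us say that $T\subset[n]$ is a \textbf{coordinate set} when extracting the diagonal entries indexed by $T$ is an isomorphism from $\calD$ to $\K^T$.
Such a set exists. By Lemma \ref{leading}, a matrix of $\calD$ has at most $k$ non-zero entries, whence $\dim\calD=\#T\leq k$.

By Lemmas \ref{leading} and \ref{system}, we have $u_j(H)\geq d_j(\calV)$ for all $j$. In particular, the set $Z$ of Lemma \ref{turan} has at most $k$ elements.
As $\#(H\cap Z^2)\leq2\binom{\#Z}2$, that lemma yields
$$\dim\calV=\#H+\dim\calD\leq\binom n2+\binom k2-\sigma(\calV)+k.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{support}}

Let $\calV\subset\calE_G$ be a $\mu$-space. With the above notation, let $\Gamma$ be the union of $H$ with the loops at the vertices of $T$.
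Then $\Gamma\subset G$ and $\#\Gamma=\dim\calV$. By Corollary \ref{graphcor} and \eqref{muinv}, it suffices to prove that $u_j(\Gamma)\geq d_j(\calV)$.
If $G$ has no loop, then $\Gamma=H$ and this is already known.

Assume that $\#\K>n-m$, and take $D\in\calD$ with entries $1$ on $T$. Consider an optimal $j$-system of $\Gamma$. Removing its loops and their vertices
leaves a $j$-system $S$ of $H$, with uncovered set $U$, and
$$\Delta_{S,\emptyset}(yD)=\prod_{i\in U}(t+yD_{i,i}).$$
The term of lowest degree in $t$ is a non-zero multiple of $t^vy^p$, where $v\leq u_j(\Gamma)$ and $p\leq n-m<\#\K$.
By \eqref{deriv}, $d_j(\ini_w\calV)\leq u_j(\Gamma)$, and Lemma \ref{leading} finishes the proof.

\section{Adapted vectors in extremal spaces}\label{adapted}

A space is called \textbf{extremal} when equality holds in Theorem \ref{general}.
The rest of the article is devoted to the following form of Theorem \ref{equality}, which is suited to an induction.

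\begin{theo}\label{extremal}
Let $\calV$ be an extremal subspace of $\Mat_n(\K)$. If $\#\K>2$ or $\sigma(\calV)=0$, then $\calV$ is similar to a standard space.
\end{theo}

Indeed, a $\mu$-space with dimension $N(\mu)$ is extremal, with $k(\calV)=n-m$ and $d_j(\calV)=d_j(\mu)$ for all $j\geq1$.
In particular $\sigma(\calV)=0$ if all the parts of $\mu$ equal $1$. By Corollary \ref{graphcor}, a standard space with these invariants has type $\mu$.

\subsection{The existence of an adapted vector}

\begin{Def}
A non-zero vector $x\in\K^n$ is \textbf{$\calV$-adapted} when no matrix of $\calV$ has range $\K x$.
\end{Def}

This is a variant of the good vectors of \cite{dSPfew}, for which only matrices with trace zero are excluded.

\begin{lemma}\label{shape}
Let $\calV$ be extremal, $k:=k(\calV)$, and $w$ be generic. Then $\ini_w\calV=\calE_\Gamma$ for some digraph $\Gamma$, and there is a set $Z$ of $k$ vertices
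such that $Z^2\subset\Gamma$ and every cycle of $\Gamma$ lies in $Z$.
\end{lemma}

\begin{proof}
All the inequalities of Section \ref{proofineq} are now equalities. Hence $\dim\calD=k$ and, if $k\geq2$, the set $Z$ defined there has $k$ elements and
$H$ contains all the arcs between distinct vertices of $Z$.

Let $T$ be a coordinate set, and $(D_z)_{z\in T}$ be the basis of $\calD$ that corresponds to the canonical basis of $\K^T$. Let us prove that $\calD$ is spanned by matrix units.
If all the scalars $x_z$ are non-zero, then $\sum x_zD_z$ vanishes outside of $T$. Such lists span $\K^T$ if $\#\K>2$ or $k\leq1$, and then $D_z=E_{z,z}$ for all $z$.

Assume that $\K=\F_2$ and $k\geq2$, and set $U:=[n]\setminus Z$. Apply \eqref{deriv} to a $0$-system of $H$ that covers $Z$. It shows that the non-leading
coefficients of $\prod_{i\in U}(t+D_{i,i})$ are negligible on $\calD$. From those of degrees $1$ and $2$ in $D$ we get
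\begin{equation}\label{orth}
\sum_{i\in U}D_{i,i}=0\quad\text{and}\quad\sum_{i\in U}D_{i,i}D'_{i,i}=0\qquad\text{for all $D,D'$ in $\calD$.}
\end{equation}
Suppose that some matrix of $\calD$ has a non-zero entry at some $i\in U$. We can then choose $T$ so that $i\in T$.
The matrix $D:=\sum_zD_z$ vanishes outside of $T$, and $D-D_z$ has at most $k$ non-zero entries. So each $D_z$ has at most one non-zero entry outside of $T$.
By \eqref{orth}, $D_i=E_{i,i}+E_{p,p}$ for some $p\in U\setminus T$. As $D_{p,p}=0$, there is $z\neq i$ in $T$ with $D_z=E_{z,z}+E_{p,p}$, and the pair $(D_i,D_z)$ contradicts \eqref{orth}.
Hence $\calD$ is spanned by the $E_{z,z}$ with $z\in Z$.

In all cases $\ini_w\calV=\calE_\Gamma$, where $\Gamma$ has loops exactly at the $k$ vertices of $T$. As $u_0(\Gamma)\geq n-k$ and a cycle can be completed by loops
so as to cover $T$, every cycle lies in $T$. If $k\geq2$ this forces $Z=T$, and otherwise we redefine $Z$ as $T$.
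\end{proof}

\begin{prop}\label{exists}
Let $\calV\neq\Mat_n(\K)$ be extremal. Then $\calV$ or $\calV^T$ has an adapted vector.
\end{prop}

\begin{proof}
In Lemma \ref{shape}, we have $Z\neq[n]$. Suppose that every vertex outside of $Z$ is both a head and a tail in $\Gamma$.
Walking forwards and backwards from such a vertex, we must reach $Z$ in both directions. As $Z^2\subset\Gamma$, that vertex lies on a cycle, which is absurd.
Hence some row or column, with index $i$, is zero throughout $\ini_w\calV$. No non-zero matrix of $\calV$ is supported on it, and so $e_i$ is adapted to $\calV$ or to $\calV^T$.
\end{proof}

\subsection{The induced space}\label{induced}

Let $n\geq2$, let $\calV$ be extremal with $k:=k(\calV)$, and let $x$ be $\calV$-adapted. Set
$$a=a(x):=n+1-\dim(\calV x+\K x)\in[n].$$
After a change of basis, $x=e_n$. The matrices of $\calV$ that stabilize $\K e_n$ are determined by their upper-left $(n-1)\times(n-1)$ block. They read
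$$\widehat A=\begin{bmatrix}A&0\\f(A)&\alpha(A)\end{bmatrix},$$
where $A$ ranges over a linear subspace $\calV'$ of $\Mat_{n-1}(\K)$, and $f$ and $\alpha$ are linear.
Let $C$ be the projection of $\calV e_n$ on the first $n-1$ coordinates. Then $\dim C=n-a$ and
\begin{equation}\label{dimsplit}
\dim\calV=\dim\calV'+n-a.
\end{equation}
For $w=(0,\dots,0,1)$, the space $\ini_w\calV$ is
$$\calV^\flat:=\biggl\{\begin{bmatrix}A&c\\0&\alpha(A)\end{bmatrix}\;\Big|\;A\in\calV',\ c\in C\biggr\}.$$
Clearly $k(\calV^\flat)\leq k$ and $k(\calV')\leq k$. By Lemma \ref{leading} and Theorem \ref{general}, $\calV^\flat$ is extremal, with
$k(\calV^\flat)=k$ and $d_j(\calV^\flat)=d_j(\calV)$ for all $j\geq1$.

\begin{claim}\label{largej}
One has $d_j(\calV')\geq d_j(\calV)$ whenever $a\leq j\leq n-1$.
\end{claim}

\begin{proof}
We may assume that $C=\Vect(e_1,\dots,e_{n-a})$. Let $I$ and $J$ be subsets of $[n-1]$ with $j$ elements, and let $v<d_j(\calV)$.
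As $j\geq a$, some $i\in I$ satisfies $E_{i,n}\in\calV^\flat$. The polynomial $\Delta^v_{(I\setminus\{i\})\cup\{n\},J}$ is negligible on $\calV^\flat$,
and the coefficient of the $(i,n)$ entry in it is $\pm\Delta^v_{I,J}(A)$. Hence the latter is negligible on $\calV'$.
\end{proof}

\begin{claim}\label{alpha}
One has $\alpha=0$. In other words, $x\notin\calV x$ for every $\calV$-adapted vector $x$.
\end{claim}

\begin{proof}
Apply Lemma \ref{shape} to $\calV^\flat$. The resulting digraph $\Gamma$ has no arc $(n,i)$ with $i<n$. Note also that
$\alpha(A)\,c_k(A)=0$ for all $A\in\calV'$, since $\widehat A$ has at most $k$ non-zero eigenvalues.

Assume first that $n\notin Z$. For each $z\in Z$, some $A_z\in\calV'$ has leading part $E_{z,z}$ and satisfies $\alpha(A_z)=0$.
Then $c_k(\sum x_zA_z)=\prod x_z$. Given $A\in\calV'$, the coefficient of $y\prod x_z$ in $(\alpha c_k)(yA+\sum x_zA_z)$ is therefore $\alpha(A)$.
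It is zero by Lemma \ref{reduced}.

Suppose now that $n\in Z$. Then $Z=\{n\}$, $k=1$ and $\alpha\neq0$. As a vector space is not the union of two proper subspaces, the trace vanishes on $\calV'$, whence $k(\calV')=0$.
The digraph $\Gamma'$ induced by $\Gamma$ on $[n-1]$ has $\dim\calV'-1$ arcs and no cycle. The loop at $n$ shows that $u_j(\Gamma')\geq u_j(\Gamma)\geq d_j(\calV)$ for $j\in[n-1]$.
By Lemma \ref{turan}, $\dim\calV'\leq\binom{n-1}2+1-\sigma(\calV)$, and \eqref{dimsplit} forces $a=1$.
Then Claim \ref{largej} and Theorem \ref{general} give $\dim\calV'\leq\binom{n-1}2-\sigma(\calV)$, which contradicts \eqref{dimsplit}.
\end{proof}

\begin{prop}\label{inherit}
The space $\calV'$ is extremal, $k(\calV')=k$, and
$$d_j(\calV')=\begin{cases}d_j(\calV)-1&\text{if $1\leq j<a$}\\d_j(\calV)&\text{if $a\leq j\leq n-1$.}\end{cases}$$
\end{prop}

\begin{proof}
As $\Delta_{I,J}(A\oplus0)=t\,\Delta_{I,J}(A)$, Claim \ref{alpha} gives $d_j(\calV')\geq d_j(\calV)-1$.
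With Claim \ref{largej} and Theorem \ref{general}, we obtain
$$\dim\calV'\leq\binom{n-1}2+\binom{k+1}2-\sigma(\calV)+a-1.$$
By \eqref{dimsplit} this is an equality, and hence so are all the inequalities that led to it.
\end{proof}

\section{Spaces of maximal dimension (I): arbitrary fields}\label{eqI}

\subsection{Setting the induction up}

We prove Theorem \ref{extremal} by induction on $n$. The cases $n=1$ and $\calV=\Mat_n(\K)$ are trivial, and we discard them.
The transpose of a standard space is similar to a standard space. By Proposition \ref{exists}, we may thus assume that $\calV$ has an adapted vector.
We choose an \emph{arbitrary} adapted vector $x$ for which $a(x)$ is minimal, and we use the notation of Section \ref{induced}:
\begin{itemize}
\item[(A)] $e_n$ is $\calV$-adapted, and $a(y)\geq a$ for every $\calV$-adapted vector $y$.
\end{itemize}
If $\sigma(\calV)=0$, Proposition \ref{inherit} shows that $a=1$ and $\sigma(\calV')=0$. Hence the induction hypothesis applies to $\calV'$ in all cases, and we may assume:
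\begin{itemize}
\item[(B)] $\calV'=\calE_{\Gamma'}$ for a standard digraph $\Gamma'$ on $[n-1]$.
\end{itemize}
We denote by $Z$ its full block, which has $k$ elements, and by $Y$ its last block. We view $\K^{n-1}$ as a subspace of $\K^n$, and we set
$$F:=\Vect\{e_i\mid i\in[n-1]\setminus Y\}.$$

\begin{claim}[Compatibility claim]\label{compat}
If $a\geq2$, then $Y$ is a zero block with $a-1$ elements, and $C=F$.
\end{claim}

\begin{proof}
Set $j:=a-1$, so that $u_j(\Gamma')=d_j(\calV^\flat)-1$. Let $S$ be an optimal $j$-system of $\Gamma'$, and $I$ be the set of last vertices of its paths.
For $i\in I$, prolong $S$ by the arc $(i,n)$ and apply Lemma \ref{system} to $\calV^\flat$: the $i$-th entry vanishes on $C$.
As $C$ has codimension $j$ in $\K^{n-1}$, it is defined by these equations. In particular, $I$ does not depend on $S$.

Adding the one-vertex path $n$ to a $(j-1)$-system of $\Gamma'$ shows that $u_{j-1}(\Gamma')\geq d_j(\calV^\flat)>u_j(\Gamma')$.
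Hence some zero block has at least $j$ elements. Let $B$ be the last such block.
In the optimal systems built for Corollary \ref{graphcor}, the path with label $j$ ends at an arbitrary vertex of $B$. Therefore $B\subset I$, and so $B=I$.
If there were a block after $B$, the path with label $1$ could be made to end after $B$ (replacing a loop if need be). Hence $B=Y$.
\end{proof}

Let $\Gamma$ be the standard digraph on $[n]$ obtained by adding $n$ to the block $Y$ if $a\geq2$, and by adding the zero block $\{n\}$ if $a=1$. We have proved:
\begin{itemize}
\item[(C)] $\calV^\flat=\calE_\Gamma$. In particular $\dim\calV=\#\Gamma$, and $d_j(\calV)=u_j(\Gamma)$ for all $j\geq1$.
\end{itemize}

\begin{Rem}\label{changes}
Two kinds of changes of basis preserve (A), (B) and (C).
\begin{enumerate}[(i)]
\item Let $\calP\subset\GL_{n-1}(\K)$ be the group of block upper-triangular matrices for the blocks of $\Gamma'$. It acts transitively on $\K^{n-1}\setminus F$.
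We may conjugate $\calV$ by $R\oplus1$ with $R\in\calP$; the new map $f$ takes $R^{-1}AR$ to $f(A)R$.
\item Let $\lambda$ be a row of length $n-1$. We may replace $\calV$ with $Q^{-1}\calV Q$, where
$Q=\begin{bmatrix}I_{n-1}&0\\\lambda&1\end{bmatrix}$; then $f(A)$ becomes $f(A)-\lambda A$.
\end{enumerate}
\end{Rem}

\subsection{Two lemmas for the case $a=1$}

Here we assume that $a=1$. The blocks of $\Gamma$ are $B_1,\dots,B_r$, with $B_{r-1}=Y$ and $B_r=\{n\}$.
For every $c<n$, the linear form $M\mapsto M_{c,n}$ is non-zero on $\calV$. Hence a linear form vanishes on $\calV$ as soon as its product with $M_{c,n}$ does.

\begin{lemma}\label{plane}
Assume that $Y=Z$ or $Y=\{n-1\}$. Set $\calV_1:=\{A\in\calV':Ae_{n-1}=0\}$, $g(A):=f(A)e_{n-1}$ and $Z_1:=Z\setminus\{n-1\}$.
Then no reduced monomial occurs in
$$g(A)\,\det(A_{p,q})_{p,q\in Z_1},$$
viewed as a polynomial in the free entries of $A\in\calV_1$.
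\end{lemma}

\begin{proof}
Take $M\in\calV$ with $Me_n\in e_{n-1}+\K e_n$. All the arcs $(i,n-1)$ with $i\leq n-2$ belong to $\Gamma'$. After subtracting a suitable matrix $\widehat A$,
we may thus assume that $M$ stabilizes $\Pi:=\Vect(e_{n-1},e_n)$.

For $A\in\calV_1$, the matrix $M+\widehat A$ stabilizes $\Pi$, and its determinant on $\Pi$ is $\delta-g(A)$ for some constant $\delta$.
On $\K^n/\Pi$ it induces $M_0+A_0$, where the subscript denotes the upper-left $(n-2)\times(n-2)$ block.
If $\delta-g(A)\neq0$, then $M_0+A_0$ has at most $k-2$ non-zero eigenvalues. As $\#Z_1\geq k-1$, we deduce that
$$(\delta-g(A))\,c_{\#Z_1}(M_0+A_0)=0\qquad\text{for all $A\in\calV_1$.}$$
The component of degree $\#Z_1+1$ is, up to sign, the stated polynomial, and Lemma \ref{reduced} applies.
\end{proof}

\begin{lemma}\label{triangular}
Let $0\leq h\leq r-2$ and $G:=B_1\cup\cdots\cup B_h$. Assume that $\calV$ contains $E_{p,q}$ for every $(p,q)\in\Gamma'$ such that $p\in G$ or $(p,q)\in Z^2$. Let $M\in\calV$. Then:
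\begin{enumerate}[(a)]
\item $M$ is block upper-triangular for the partition $(B_1,\dots,B_h,[n]\setminus G)$;
\item its diagonal blocks that do not meet $Z$ are nilpotent;
\item if $h=r-2$ and $Y=Z$, then its last row is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $q\in G$. If $p<n$ lies in a later block, the cycle $q\to p\to q$ and the loops at the other vertices of $Z$ cover more than $k$ vertices.
By Lemma \ref{system}, $M_{p,q}=0$.

Next, take $c\in Y$, and complete the cycle $q\to c\to n\to q$ by loops in the same way. Let $U$ be the uncovered set.
Lemma \ref{system}(b) with $X=\{(c,n),(n,q)\}$ gives
$$\sum_{i\in U\cup\{n\}}(M_{c,i}M_{i,q}-M_{c,q}M_{i,i})=0.$$
By the first step, $M_{c,q}=0$, and $M_{c,i}M_{i,q}=0$ for all $i<n$. Hence $M_{c,n}M_{n,q}$ vanishes on $\calV$, and so does $M_{n,q}$.

(b) This is clear if $k=0$. Otherwise, let $N$ be the diagonal block that meets $Z$. The polynomial $c_k(N+\sum_{z\in Z}x_zE_{z,z})$ has degree $k$ and contains $\prod x_z$,
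so it does not vanish on $\K^Z$. Thus, we can give this block at least $k$ non-zero eigenvalues without leaving $\calV$ or modifying the other blocks.

(c) The last diagonal block $N$ has size $k+1$, so $\det(N+\sum_{z\in Z}x_zE_{z,z})$ vanishes on $\K^Z$. It is then the zero polynomial.
Its coefficients of degrees $k$ and $k-1$ give $M_{n,n}=0$ and $M_{z,n}M_{n,z}=0$ for all $z\in Z$. Hence $M_{n,z}$ vanishes on $\calV$.
\end{proof}

\section{Spaces of maximal dimension (II): fields with more than two elements}\label{eqII}

In this section $\#\K>2$, so that monomials with exponents at most $2$ are reduced.

\subsection{Analyzing $f$, and performing a change of basis}

We wish to prove that $f(A)=\lambda A$ for some fixed row $\lambda$. This is close in spirit to the study of range-compatible maps in \cite{dSPrange}.

\begin{lemma}\label{square}
Let $b<n$, and let $S$ be a $j$-system that contains the arc $(n,b)$, has all its other arcs in $\Gamma$, and has fewer than $d_j(\calV)$ uncovered vertices.
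Then $f(E_\eta)e_b=0$ for every arc $\eta\in S\cap\Gamma'$.
\end{lemma}

\begin{proof}
Define $U,I,J$ as in \eqref{deriv}. For $\epsilon\in S\cap\Gamma'$, set $M_\epsilon:=\widehat{E_\epsilon}$.
If $S$ has an arc $\epsilon=(c,n)$, choose $M_\epsilon\in\calV$ with $M_\epsilon e_n\in e_c+\K e_n$.
The coefficient of $t^{\#U}x_\eta\prod_{\epsilon\in S\cap\Gamma}x_\epsilon$ in $\Delta_{I,J}(\sum x_\epsilon M_\epsilon)$ is zero, because $\#U<d_j(\calV)$.

Consider a term of the determinant that contributes to it. It uses two entries of $M_\eta$, necessarily at $\eta$ and at some position $(n,b')$.
The last row being taken, each other $M_\epsilon$ with $\epsilon\in\Gamma'$ contributes its entry at $\epsilon$.
If $S$ has an arc $(c,n)$, the last column can only be filled at $(c,n)$.
The remaining rows are those of $U$, and they must contribute the diagonal entries $t$, which forces $b'=b$.
Hence the coefficient is $\pm f(E_\eta)e_b$.
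\end{proof}

Let us call an arc $(p,q)\in\Gamma'$ \textbf{short} when either $(p,q)\in Z^2$, or $p\notin Z$ and $q$ lies in the block that follows that of $p$.

\begin{claim}\label{topvector}
Let $\eta=(p,q)$ be a short arc, and let $y\in\K^{n-1}\setminus F$ satisfy $y_q=0$. Then $f(E_\eta)y=0$.
\end{claim}

\begin{proof}
We distinguish between three cases.
\begin{itemize}
\item Assume that $a\geq2$. All the matrices of $\calV^\flat$ have their range in $F$, whereas the leading part of a matrix with range $\K y$ has range $\K y$.
So $y$ is $\calV$-adapted. We have $\widehat{E_\eta}\,y=(f(E_\eta)y)\,e_n$ and $\calV'y=F$.
If $f(E_\eta)y\neq0$, then $\calV y+\K y$ includes $F\oplus\K y\oplus\K e_n$. Then $a(y)\leq a-1$, which contradicts (A).

\item Assume that $a=1$, and that $Y=Z$ or $Y=\{n-1\}$. All the monomials of the polynomial in Lemma \ref{plane} are reduced, and hence $g$ vanishes on $\calV_1$.
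By Remark \ref{changes}(i), $f(A)y=0$ for all $A\in\calV'$ such that $Ay=0$.

\item Assume that $a=1$ and that $Y$ is a zero block with several elements. Take $b\in Y$ with $y_b\neq0$; note that $b\notin\{p,q\}$.
The matrix of $\calP$ that maps $e_b$ to $y$ and fixes the other basis vectors commutes with $E_\eta$, so we may assume that $y=e_b$.
By Remark \ref{onesystem}, some optimal $1$-system of $\Gamma'$ contains $\eta$ and does not cover $b$.
Prolong its path to $n$ and then to $b$, and apply Lemma \ref{square}.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{shortarc}
For every short arc $\eta=(p,q)$, the row $f(E_\eta)$ is a multiple of $e_q^T$.
\end{claim}

\begin{proof}
If $Y\neq\{q\}$, the hyperplane $y_q=0$ of $\K^{n-1}$ is not included in $F$. It is then spanned by its vectors outside of $F$, and Claim \ref{topvector} suffices.

Assume that $Y=\{q\}$, so that $q=n-1$ and $a\leq2$. Let $b\leq n-2$. In each case, we give a system that contains $\eta$ and $(n,b)$ and to which Lemma \ref{square} applies.
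\begin{itemize}
\item If $p=q$, then $k=1$. Take the loop $\eta$ and the cycle $b\to n\to b$.
\item If $b$ and $p$ are distinct vertices of the same zero block, add the cycle $b\to n\to b$ to an optimal $1$-system of $\Gamma'$ that contains $\eta$.
\end{itemize}
In the remaining cases $p\neq q$, and either $b=p$ or $(b,p)\in\Gamma'$.
\begin{itemize}
\item If $a=1$, take the cycle through $b,p,q,n$ in this order (with $b$ and $p$ merged if they are equal), and the loops at the other vertices of $Z$.
\item If $a=2$, take an optimal $1$-system of $\Gamma'$ whose path goes through $b$ and ends with $\eta$, and insert $n$ just before $b$.
This leaves $u_1(\Gamma')=d_1(\calV)-1$ uncovered vertices.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{local}
There is a row $\lambda$ such that $f(A)=\lambda A$ for all $A\in\calV'$.
\end{claim}

\begin{proof}
Set $F^+:=\K^{n-1}$ if $Y=Z$, and $F^+:=F$ otherwise. Let $u\in F^+\setminus\{0\}$, and let $\calL_u$ be the space of rows $L$ such that $uL\in\calV'$.
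Consider the last block on which $u$ is non-zero. Let $B$ be that block if it is full, and the next one otherwise.
Then $\calL_u$ consists of the rows that vanish before $B$. Let $\calL_u^0$ be its proper subspace of rows that also vanish on $B$.

If $L\in\calL_u\setminus\calL_u^0$, then $uL$ is conjugate under $\calP$ to a multiple of $E_\eta$ for some short arc $\eta$.
Indeed, the flag defined by the blocks has an adapted basis that contains $u$ and in which $L$ annihilates all the vectors but one, indexed in $B$.
By Claim \ref{shortarc} and Remark \ref{changes}(i), $f(uL)=\lambda_LL$ for some scalar $\lambda_L$.
If $L$ and $L'$ are two independent such rows, then $L+\theta L'\notin\calL_u^0$ for some $\theta\neq0$, because $\#\K>2$; hence $\lambda_L=\lambda_{L'}$.
As these rows span $\calL_u$, there is a scalar $\lambda(u)$ such that $f(uL)=\lambda(u)L$ for all $L\in\calL_u$.

Finally, $\lambda(u)=f(ue_{n-1}^T)e_{n-1}$ is a linear function of $u\in F^+$. We extend it to $\K^{n-1}$, and we note that the matrices $uL$ span $\calV'$.
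\end{proof}

By Remark \ref{changes}(ii), we may now assume:
\begin{itemize}
\item[(D)] $\calV$ contains $E_{p,q}$ for every $(p,q)\in\Gamma'$.
\end{itemize}

\subsection{Concluding the case $a\geq2$}

As in \cite{dSPfew}, we find the missing matrix units by changing the adapted vector.
Let $y\in\K^n\setminus(F+\K e_n)$. By looking at leading parts, we see from (C) that $y$ is $\calV$-adapted.
By Claim \ref{alpha} and (A), $\dim\calV y=n-a(y)\leq n-a=\dim F$, whereas $F\subset\calV y$ by (D). Hence
$$\calV y=F\quad\text{and}\quad a(y)=a.$$
These vectors $y$ span $\K^n$, so all the matrices of $\calV$ have their range in $F$, and $\calV e_n=F$. Thus, (D) implies a statement that does not refer to a basis:
\begin{center}
$\calV$ contains every matrix with range in $\calV x$ that vanishes on $\calV x+\K x$.
\end{center}
Remember that $x$ was an arbitrary adapted vector with $a(x)=a$. The statement therefore holds for $e_{n-1}$, and it gives $E_{c,n}\in\calV$ for all $c\in[n-1]\setminus Y$.
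Hence $\calE_\Gamma\subset\calV$, and the dimensions are equal.

\subsection{Concluding the case $a=1$}

By (D), Lemma \ref{triangular} applies with $h=r-2$.

\begin{claim}\label{zeroblocks}
If $B_i$ is a zero block and $i\leq r-2$, then every $M\in\calV$ vanishes on $B_i\times B_i$.
\end{claim}

\begin{proof}
Let $p\neq q$ in $B_i$, and $c\in Y$. Take an optimal $1$-system of $\Gamma$ whose path goes through $p$ and ends with $(c,n)$, and insert $q$ just after $p$.
Lemma \ref{system}(a) with $X=\{(p,q),(c,n)\}$ gives $M_{p,q}M_{c,n}-M_{p,n}M_{c,q}=0$. As $M_{c,q}=0$, the form $M_{p,q}$ vanishes on $\calV$.
The block is then diagonal and nilpotent.
\end{proof}

If $Y=Z$, then $\calV\subset\calE_\Gamma$ by Lemma \ref{triangular}(c), and we are done.
Assume that $Y$ is a zero block, with $\ell$ elements. Denote by $\overline M$ the diagonal block of $M\in\calV$ indexed by $Y\cup\{n\}$. It is nilpotent.

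\begin{claim}
The matrices $\overline M$ vanish on a common hyperplane of $\K^{\ell+1}$.
\end{claim}

\begin{proof}
If $\ell=1$, they form a space of dimension at most $1$ by Theorem \ref{ineq}, and the result is clear.

Assume that $\ell\geq2$. Let $b\in Y$, and $p\neq q$ in $Y\cup\{n\}$.
Take an optimal $(\ell-1)$-system of $\Gamma'$ that covers $Y\setminus\{b\}$ and not $b$. None of its arcs has its tail in $Y$.
Add the vertices $b$ and $n$ and the set of arcs $X:=\{(p,b),(q,n)\}$. We obtain an $(\ell-1)$-system $S$, whose uncovered set $U$ has $d_{\ell-1}(\calV)-1$ elements
and lies in the zero blocks that precede $Y$.

By Lemma \ref{triangular} and Claim \ref{zeroblocks}, $M$ is strictly upper-triangular on $U\times U$ and zero on $\{p,q\}\times U$.
Hence the coefficient of $t^{\#U}$ in $\Delta_{S,X}(M)$ is $\pm(M_{p,b}M_{q,n}-M_{p,n}M_{q,b})$. It is zero by Lemma \ref{system}(a).
Thus, the columns $\overline Me_b$ and $\overline Me_n$ are linearly dependent for all $M\in\calV$.

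Write $\overline Me_b=\theta_M\overline Me_n$ whenever $\overline Me_n\neq0$. By additivity, $\theta_M=\theta_N$ if $\overline Me_n$ and $\overline Ne_n$ are independent.
As the map $M\mapsto\overline Me_n$ has rank at least $\ell\geq2$, the scalar $\theta_M$ is a constant $\theta(b)$, and $\overline M(e_b-\theta(b)e_n)=0$ for all $M\in\calV$ by linearity.
These $\ell$ vectors span a hyperplane.
\end{proof}

Being nilpotent, each $\overline M$ has its range in that hyperplane. After a change of the last $\ell+1$ basis vectors, we obtain $\calV\subset\calE_\Gamma$,
and the dimensions are equal. This proves Theorem \ref{extremal} when $\#\K>2$.

\section{Spaces of maximal dimension (III): the field with two elements}\label{eqIII}

Here $\K=\F_2$ and $\sigma(\calV)=0$.

\subsection{The case $k\leq1$}

If $k=0$, the result is Theorem \ref{GS}. Assume that $k=1$. The matrices of $\calV$ with trace zero are nilpotent and form a space of dimension at least $\binom n2$.
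By Theorem \ref{GS}, we may assume that this space is $\NT_n(\K)$.
Applying Lemma \ref{system} to the cycles of length $2$, we find that all the matrices of $\calV$ are upper-triangular.
Each has at most one non-zero diagonal entry. Hence $\calV=\NT_n(\K)\oplus\K E_{z,z}$ for some $z$, which is a standard space.

\subsection{The case $k\geq2$}

We return to the setting of Section \ref{eqI}. We have $a=1$, and all the zero blocks are singletons, so Lemma \ref{plane} applies.

\begin{claim}\label{F2claim}
If $A\in\calV'$ and $y\in\K^{n-1}\setminus F$ satisfy $Ay=0$, then $f(A)y=0$.
\end{claim}

\begin{proof}
By Remark \ref{changes}(i), it suffices to prove that $g(E_\eta)=0$ for every matrix unit $E_\eta\in\calV_1$.
Suppose that the graph $\pi$ of some permutation of $Z_1$ does not contain $\eta$. Then $\pi\cup\{\eta\}$ includes the graph of no other permutation of $Z_1$.
The coefficient of $A_\eta\prod_{\epsilon\in\pi}A_\epsilon$ in the polynomial of Lemma \ref{plane} is thus $g(E_\eta)$, which must be zero.

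The only case left is $Z=\{n-2,n-1\}$ and $\eta=(n-2,n-2)$. By (C), a matrix of $\calV$ is determined by its entries on $\Gamma$, and these are arbitrary.
Consider the matrices of $\calV$ whose entries on $\Gamma$ vanish in the first $n-3$ rows. They stabilize $\Vect(e_{n-2},e_{n-1},e_n)$.
On it, they induce a $6$-dimensional space of $3\times3$ matrices, which are singular since $k=2$, and whose first two rows are arbitrary.
This space has no non-zero common kernel vector. By Theorem \ref{DFM}, the third row is a fixed linear combination of the first two.
Applied to $\widehat{E_\eta}$, this gives $g(E_\eta)=0$.
\end{proof}

Let $G$ be the union of $Z$ and of the blocks that precede it. Let $u\neq0$ be a vector supported in $G$, and set $\calL_u:=\{L:uL\in\calV'\}$.
This space contains all the rows supported in $Z\cup\{n-1\}$. By Claim \ref{F2claim}, $f(uL)\in\{0,L\}$ for every $L\in\calL_u$ whose kernel is not included in $F$.

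If $Y=Z$, this covers all the rows of $\calL_u$. Otherwise it covers all of them except $e_{n-1}^T$, and $d:=\dim\calL_u\geq3$.
The two subspaces of $\calL_u$ defined by $f(uL)=0$ and by $f(uL)=L$ meet only at $0$. They cannot both be proper: in the first case they cover $\calL_u$,
and in the second case their union would have at most $2^{d-1}+1<2^d-1$ elements.
Hence $f(uL)=\lambda(u)L$ for all $L\in\calL_u$, where $\lambda(u)=f(ue_{n-1}^T)e_{n-1}$ is linear in $u$.
By Remark \ref{changes}(ii), we may assume that $\calV$ contains $E_{p,q}$ for all $(p,q)\in\Gamma'$ with $p\in G$.

\begin{itemize}
\item If $Y=Z$, then Lemma \ref{triangular} with $h=r-2$ gives $\calV\subset\calE_\Gamma$, and hence $\calV=\calE_\Gamma$.
\item Otherwise $Z=B_h$ for some $h\leq r-2$. By Lemma \ref{triangular}, the matrices of $\calV$ are supported in $\Gamma\cup([n]\setminus G)^2$,
and their diagonal blocks indexed by $[n]\setminus G$ are nilpotent. As $\dim\calV=\#\Gamma$, these blocks form a space of dimension at least $\binom{n-\#G}2$.
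By Theorem \ref{GS}, a change of the last $n-\#G$ basis vectors makes them strictly upper-triangular, and then $\calV=\calE_\Gamma$.
\end{itemize}
The induction is complete, and Theorems \ref{extremal} and \ref{equality} are proved.

\end{document}
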